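\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{{\boldsymbol\alpha}}

\title[Singular Learning Theory for Multivariate Mixtures]{Singular Learning Theory for Latent Class Models and Multivariate Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
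In singular statistical models, the asymptotics of the Bayesian marginal likelihood are governed by learning coefficients. We determine the generic learning coefficients of all locally identifiable latent class models, for arbitrary state spaces and arbitrary numbers of true and fitted classes. The prior on the class weights may be uniform, or Dirichlet with any parameter at most one. The formula follows from a general theorem on mixtures whose secant varieties have the expected dimension. That theorem also applies to mixtures of Bayesian networks, Gaussian mixtures with unknown covariance matrices, and mixtures of factor analyzers. For latent class models and Gaussian mixtures with enough observed variables, we obtain the learning coefficients for every Dirichlet parameter, under explicit conditions on the true distribution.
\end{abstract}

\maketitle

\section{Introduction}

Bayesian model selection compares models through their \emph{marginal likelihoods}. For a regular model and a sample of size $n$, the log-marginal likelihood is the maximal log-likelihood minus $\log(n)$ times half the dimension, up to a bounded error \cite{Sch78}. Watanabe \cite{Wat09} showed that in a singular model, half the dimension must be replaced by a \emph{learning coefficient}, a real log canonical threshold that depends on the true distribution. Its values at generic points of all submodels are the input to the \emph{singular BIC} (sBIC) of Drton and Plummer \cite{DP17}.

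For continuous latent variables, learning coefficients have been studied in reduced rank regression \cite{AW05}, factor analysis \cite{DGK25} and principal component analysis \cite{DMW26}. This paper concerns a discrete latent variable, that is, a mixture model. Given densities $f_\theta$ indexed by a compact set $\Theta\subset\R^\nu$ with non-empty interior, the model $\cM_k$ with $k$ components consists of the densities
\[
f_w=\sum_{i=1}^k a_if_{\theta_i},\qquad w=(a,\theta_1,\dots,\theta_k)\in W_k=\Delta_{k-1}\times\Theta^k,
\]
where $\Delta_{k-1}$ is the probability simplex. We write $d=\dim\cM_1$. The prior $\Pi$ has density $\varphi(w)\prod_ia_i^{\alpha-1}$, where $\alpha>0$ and $\varphi$ lies between two positive constants. Smooth positive priors correspond to $\alpha=1$.

Our first example is the \emph{latent class model}, or naive Bayes model, which is the discrete counterpart of factor analysis. Here $f_\theta$ is the distribution of $p$ independent variables, the $j$-th of which has $d_j+1$ states. Thus $\Theta=\prod_j\Delta_{d_j}$ and $d=\sum_jd_j$. Our second example is the \emph{Gaussian mixture model} on $\R^p$, with $\theta=(\mu,\Sigma)$ and $d=p(p+3)/2$. Taking instead $\theta=(\mu,\psi,\Lambda)$ and $\Sigma=\diag(\psi)+\Lambda\Lambda^T$ gives a \emph{mixture of factor analyzers}. Covariance matrices are always assumed positive definite on $\Theta$.

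The question of how to approximate the marginal likelihood of a latent class model goes back to Geiger, Heckerman and Meek \cite{GHM96}. Rusakov and Geiger \cite{RG05} answered it for two classes and binary variables, and Zwiernik \cite{Zwi11} extended their work to binary latent trees. Yamazaki and Kaji \cite{YK13} studied phase transitions in the prior for binary variables. For general $k$, the sBIC for latent class models and Gaussian mixtures has had to use upper bounds obtained by counting parameters, see \cite{YW03} and \cite[Section 6]{DP17}. Exact values are known for multinomial and Poisson mixtures \cite{WW22,SW19}, and Rousseau and Mengersen \cite{RM11} showed for a general class of families that the posterior empties surplus components when $\alpha<d/2$. Their theorem assumes a linear independence condition on the first and second derivatives of $f_\theta$. This condition fails in both of our examples: latent class densities are affine in each parameter, and Gaussian densities satisfy the heat equation \cite{HN16}.

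Our main theorem gives the exact values. Let $A(p,5)$ be the largest size of a binary code of length $p$ and minimum distance at least $5$.

\begin{theorem}\label{thm:main}
Let $1\le r\le k$ and $0<\alpha\le1$. Suppose that $\cM_k$ is
\begin{enumerate}
\item[(a)] a latent class model, or more generally a mixture of a discrete Bayesian network with or without hidden nodes, such that $\dim\cM_k=k(d+1)-1$; or
\item[(b)] a Gaussian mixture model or a mixture of factor analyzers, with $k\le A(p,5)$.
\end{enumerate}
Then the learning coefficient and its order at a generic distribution in $\cM_r$ are
\[
\ell_{kr}=\frac{r(d+1)-1+\alpha(k-r)}{2}\quad\text{and}\quad m_{kr}=1 .
\]
\end{theorem}

For a latent class model, the hypothesis in (a) says that the parameters are generically locally identifiable. For binary variables it holds exactly when $k(p+1)\le2^p$ and $(p,k)\ne(4,3)$ \cite{CGG11}. For general state spaces it holds whenever $k\le\prod_j(d_j+1)/(d+1)-(d+1)$ \cite[Theorem 1.1]{BC23}. In (b), one has $A(p,5)\ge2^p/(4p^2)$ by shortening BCH codes \cite{MS77}. Both parts are instances of Theorem~\ref{thm:general}.

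With enough observed variables, we can treat every $\alpha$ and make the condition on the true distribution explicit. Call a variable in a latent class model \emph{separating} if its distributions in the true classes are pairwise distinct.

\begin{theorem}\label{thm:explicit}
Let $q$ be any mixture of $r\le k$ distinct components, with positive weights and with parameters in the interior of $\Theta$. Then
\[
\ell_k(q)=\frac{r(d+1)-1+(k-r)\min\{\alpha,d/2\}}{2},\qquad
m_k(q)=\begin{cases}k-r+1&\text{if }\alpha=d/2,\\1&\text{otherwise,}\end{cases}
\]
in each of the following cases:
\begin{enumerate}
\item[(a)] latent class models and all $\alpha>0$, if at least $r(k+2)$ variables are separating and $d\ge(k-r+2)\max_jd_j$;
\item[(b)] Gaussian mixtures and all $\alpha>0$, if $p\ge2(k-r)$;
\item[(c)] Gaussian mixtures and $\alpha\le1$, if $k-r<\binom{p+2}{3}$.
\end{enumerate}
\end{theorem}

The second condition in (a) follows from the first when all $d_j$ are equal. In Theorem~\ref{thm:main}, and in Theorem~\ref{thm:explicit} for $\alpha<d/2$, we also show that the posterior empties the surplus components at rate $n^{-1/2}$.

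Some restrictions are necessary. By Proposition~\ref{prop:many}, the formula of Theorem~\ref{thm:explicit} fails for binary latent class models when $k-r\ge p$ and $\alpha\geq p/2$. For every $\alpha>2$, it also fails for some locally identifiable models with arbitrarily large $d$. We do not determine the coefficients in those regimes, nor for latent class models that are not locally identifiable.

To prove Theorem~\ref{thm:main} we avoid describing the fiber over the true distribution. We bound the prior mass of a tube around the whole submodel $\cM_r$, and then pass to a generic point of $\cM_r$. The bound uses the principle, developed by Glazer, Hendel and Sodin \cite[Theorem 1.1]{GHS22}, that negative moments of a Jacobian control the integrability of a pushforward measure. For secant maps, this principle turns out to give the exact exponent.

Section~\ref{sec:prelim} collects volume estimates, and Section~\ref{sec:slt} relates volumes to marginal likelihoods. Theorem~\ref{thm:main} is proved in Section~\ref{sec:general}. Section~\ref{sec:special} proves Theorem~\ref{thm:explicit}; there the factor analysis singularity of \cite{DGK25} reappears inside the latent class model.

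\section{Preliminaries on real log canonical thresholds}\label{sec:prelim}

We write $A\lesssim B$ or $A=O(B)$ if $|A|\le KB$, and $A\asymp B$ if $A\lesssim B\lesssim A$. The constant $K$ may depend on the model, the prior, the true distribution and fixed exponents. It never depends on $\eps$, $n$ or the fitted parameters. Throughout, $\eps>0$ is small.

\subsection{Thresholds as volume exponents}\label{sub:volumes}
Let $g$ be a polynomial map on a compact semialgebraic set. Let $\pi$ be a finite measure with density $\prod_i|h_i|^{\alpha_i-1}$, for polynomials $h_i$, whose support contains a zero of $g$. Resolution of singularities shows that $\pi\{|g|\le\eps\}\asymp\eps^\lambda\log(1/\eps)^{m-1}$ for some pair $(\lambda,m)$. This pair is the \emph{real log canonical threshold} of the ideal generated by $g$, see \cite{Wat09,Lin17}. We will estimate such volumes directly, using two standard facts.

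\begin{fact}[Tubes, {\cite{Won93}}]\label{fact:tube}
Let $Z\subset\R^N$ be a real algebraic variety of dimension at most $D$. Within any fixed ball, the points at distance at most $\eps$ from $Z$ form a set of volume $O(\eps^{N-D})$.
\end{fact}

\begin{fact}[Negative moments]\label{fact:moments}
Fix a cube $Q$, an integer $e\ge0$, and $c>0$ with $ce<1$. For non-zero polynomials $g$ of degree at most $e$ in each variable, we have $\int_Q|g|^{-c}\lesssim\|g\|^{-c}$ uniformly in $g$, where $\|g\|$ is the largest absolute value of a coefficient.
\end{fact}

\begin{proof}
In one variable, write $g=g_0\prod_j(x-z_j)$, so that $\|g\|\lesssim|g_0|\prod_j\max\{1,|z_j|\}$. The integral of $(\max\{1,|z|\}/|x-z|)^{ce}$ over a fixed interval is bounded uniformly in $z\in\mathbb C$, and H\"older's inequality gives the claim. In several variables, integrate over one variable, retain the coefficient polynomial of largest norm, and use induction.
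\end{proof}

\subsection{Generic points of a subvariety}
The next lemma passes from a tube around a variety to a ball around a generic point on it.

\begin{lemma}\label{lem:slice}
Let $g:\R^M\to\R^N$ be a polynomial map, $Z\subset\R^N$ an irreducible variety of dimension $D$, and $h_1,\dots,h_k$ non-zero polynomials on $\R^M$. There is a subvariety $Z'\subsetneq Z$ with the following property. Let $z\in Z\setminus Z'$, let $W\subset\R^M$ be compact, let $U$ be an open neighborhood of $W\cap g^{-1}(z)$, and let $\pi$ be a locally finite measure with density $\prod_i|h_i|^{\alpha_i-1}$. Then, for some constant $K$,
\[
\pi\{w\in W:|g(w)-z|\le\eps\}\lesssim\eps^D\,\pi\{w\in U:\dist(g(w),Z)\le K\eps\}.
\]
\end{lemma}

\begin{proof}
By \cite{Hir64}, there are a proper birational map $\rho$ from a smooth real variety onto $\R^M$ and a simple normal crossing divisor with the following local description. Let $u=(u_j)$ be equations of the components of the divisor through a point. Then the $h_i\circ\rho$ and the Jacobian determinant of $\rho$ are units times monomials in $u$. Moreover, the pullback of the ideal of $Z$ is generated by a monomial $\chi(u)$, or by $\chi=0$ if $g$ maps into $Z$.

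Stratify the source of $\rho$ by the intersections of components of the divisor. Let $Z'$ contain the singular locus of $Z$ and the critical values of $g\circ\rho:S\to Z$, for each stratum $S$ that is mapped into $Z$. By the semialgebraic Sard theorem, we may take $Z'\ne Z$.

Choose a linear projection $\pr:\R^N\to\R^D$ that is a chart for $Z$ at $z$, and put $v=\pr(g\circ\rho-z)$. At a point above $W\cap g^{-1}(z)$, the stratum $\{u=0\}$ maps submersively to $Z$. Hence $(u,v)$ is part of a coordinate system. Take a small coordinate box contained in $\rho^{-1}(U)$. On this box, $\dist(g\circ\rho,Z)\asymp|\chi(u)|$, and the density of the pulled-back measure is comparable to a function of $u$ alone.

The condition $|g\circ\rho-z|\le\eps$ implies $|\chi(u)|\lesssim\eps$ and $|v|\lesssim\eps$. Integration over $v$ therefore contributes a factor $O(\eps^D)$, which proves the estimate on the box. By properness, finitely many boxes cover the preimage of the set on the left-hand side for all small $\eps$.
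\end{proof}

\section{Singular learning theory for mixture models}\label{sec:slt}

\subsection{Marginal likelihood and learning coefficients}\label{sub:setup}
We impose two conditions on the component family.
\begin{enumerate}
\item[(A1)] There is a finite-dimensional statistic $T$, with first coordinate $1$ and with moments of each order bounded on $\Theta$, such that $\tau(\theta)=\E_\theta[T]$ is a polynomial map and $\tau_k(w)=\sum_ia_i\tau(\theta_i)$ determines $f_w$ for $w\in W_k$.
\item[(A2)] For each interior point $\theta_0$ of $\Theta$, the density $f_{\theta_0}$ is positive, and $\theta\mapsto f_\theta/f_{\theta_0}$ is a $C^2$ map from a neighborhood of $\theta_0$ to $L^2(f_{\theta_0})$.
\end{enumerate}
Both conditions hold in our examples. In the discrete models, let $T$ consist of $1$ and the indicators of the states. In the Gaussian models, the differences between the moments of $f_w$ and $f_{w'}$ are polynomials in $(w,w')$. Let $T$ consist of all monomials up to a degree, at least $p$, such that the corresponding differences generate the ideal of all these differences. This gives (A1), since Gaussian mixtures are determined by their moments. Condition (A2) follows by dominated convergence.

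Let $X_1,\dots,X_n$ be i.i.d.\ with density $q=f_{w^*}$, where $w^*=(a^*,\theta^*_1,\dots,\theta_r^*)$ is an interior point of $W_r$. The marginal likelihood of $\cM_k$ is $L_{k,n}=\int\prod_jf_w(X_j)\,d\Pi(w)$.

\begin{defn}
The \emph{learning coefficient} $\ell_k(q)$ and its \emph{order} $m_k(q)$ are the numbers for which
\[
-\log L_{k,n}=-\sum_{j=1}^n\log q(X_j)+\ell_k(q)\log(n)-[m_k(q)-1]\log\log(n)+O_{prob}(1).
\]
\end{defn}

Our theorems include the existence of this expansion. It comes from the next lemma, a form of the usual prior mass and testing argument, which requires no analyticity of the log-likelihood. Put $\tau^*=\E_q[T]$ and
\[
B_\eps=\{w\in W_k:|\tau_k(w)-\tau^*|\le\eps\},\qquad
B'_\eps=\{w\in W_k:\|f_w/q-1\|_{L^2(q)}\le\eps\}.
\]
For a finite measure $\pi$ on $W_k$, let $R_n(\pi)=\int\prod_j(f_w/q)(X_j)\,d\pi(w)$.

\begin{lemma}\label{lem:evidence}
Let $V(\eps)=\eps^{2\ell}\log(2+1/\eps)^{m-1}$ with $\ell>0$ and $m\ge1$.
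\begin{enumerate}
\item If $\pi(B'_\eps)\gtrsim V(\eps)$, then $V(n^{-1/2})/R_n(\pi)=O_{prob}(1)$.
\item If $\pi(B_\eps)\lesssim V(\eps)$, then $R_n(\pi)/V(n^{-1/2})=O_{prob}(1)$.
\end{enumerate}
If both hypotheses hold for $\pi=\Pi$, then $(\ell_k(q),m_k(q))=(\ell,m)$.
\end{lemma}

\begin{proof}
(1) Let $U=B'_{c/\sqrt n}$. For $w\in U$, the likelihood ratio has mean $1$ and variance at most $(1+c^2/n)^n-1\le e^{c^2}-1$. The same holds for its $\pi$-average over $U$. Hence $R_n(\pi)\ge\pi(U)/2$ with probability at least $1-4(e^{c^2}-1)$, and $c>0$ can be taken arbitrarily small.

(2) Let $\bar T$ be the sample mean of $T$. For large $K$, the event $E=\{|\bar T-\tau^*|\le K/\sqrt n\}$ has probability close to $1$, uniformly in $n$. For each even $s$, (A1) gives $\E_w|\bar T-\tau_k(w)|^s\lesssim n^{-s/2}$. By Fubini's theorem and Markov's inequality,
\begin{align*}
\E_q[R_n(\pi)1_E]\le\int\PP_w(E)\,d\pi
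&\lesssim\int\big(1+\sqrt n\,|\tau_k(w)-\tau^*|\big)^{-s}d\pi\\
&\lesssim\sum_{j\ge0}2^{-js}V(2^jn^{-1/2}).
\end{align*}
For $s>2\ell$ the sum is $O(V(n^{-1/2}))$.
\end{proof}

\subsection{Setup towards sBIC}
The dimension $D_r=\dim\cM_r$ is the maximal rank of $\tau_r$ on $W_r$. A statement holds for \emph{generic} $q\in\cM_r$ if it holds for all interior points $w^*\in W_r$ outside a proper algebraic subset. The generic values of $\ell_k(q)$ and $m_k(q)$ are denoted by $\ell_{kr}$ and $m_{kr}$. To select among $\cM_1\subset\dots\subset\cM_k$, the sBIC needs the pairs $(\ell_{sr},m_{sr})$ for $r\le s\le k$. The hypotheses of Theorem~\ref{thm:main} pass from $k$ to every $s\le k$ (see Section~\ref{sub:secants}), so the theorem supplies all of them.

\section{Learning coefficients for mixture models}\label{sec:general}

\subsection{A general upper bound}
The contribution of one surplus component will be the integral
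\begin{equation}\label{eq:omega}
\omega_{\alpha,\beta}(\eps)=\int_0^1a^{\alpha-1}\min\{1,\eps/a\}^\beta\,da\asymp
\begin{cases}\eps^{\min\{\alpha,\beta\}}&\text{if }\alpha\ne\beta,\\ \eps^\alpha\log(1/\eps)&\text{if }\alpha=\beta.\end{cases}
\end{equation}
We first record the known upper bounds on learning coefficients, which come from emptying or merging the surplus components \cite{YW03,RM11,DP17}. Let $D$ be the codimension of a submanifold of $W_r$ through $w^*$ on which the density equals $q$. We may always take $D=\dim W_r$. If $\tau_r$ has rank $D_r$ at $w^*$, we may take $D=D_r$.

\begin{lemma}\label{lem:upper}
We have $\Pi(B'_\eps)\gtrsim\eps^{D+\alpha(k-r)}$ and $\Pi(B'_\eps)\gtrsim\eps^{\dim W_r}\,\omega_{\alpha,\nu/2}(\eps)^{k-r}$.
\end{lemma}

\begin{proof}
Since $q\ge a_s^*f_{\theta_s^*}$, the map $\theta\mapsto f_\theta/q\in L^2(q)$ is $C^2$ near each $\theta_s^*$. For the first bound, let $a_i\le\eps$ and let $\theta_i$ lie in a fixed small neighborhood of $\theta_1^*$ for $i>r$. Let the first $r$ components, with renormalized weights, lie near $w^*$ and within $\eps$ of the submanifold. These parameters lie in $B'_{O(\eps)}$ and have the stated mass.

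For the second bound, fix a small $c>0$ and write $b_i=\theta_i-\theta_1^*$. Require
\begin{gather*}
a_i\le c,\quad|b_i|\le c\min\{1,\sqrt{\eps/a_i}\}\quad(i>r),\qquad\Big|a_1b_1+\sum_{i>r}a_ib_i\Big|\le\eps,\\
|a_s-a_s^*|\le\eps,\quad|\theta_s-\theta_s^*|\le\eps\quad(2\le s\le r).
\end{gather*}
This set has the stated mass. On it $|b_1|\lesssim\sqrt\eps$, so Taylor expansion at $\theta_1^*$ shows that it lies in $B'_{O(\eps)}$.
\end{proof}

The task is to prove matching bounds in the other direction. For $\ba\in(0,\infty)^k$, let $\Pi_\ba$ be the measure with density $\prod_i|a_i|^{\alpha_i-1}$ on the affine space $\{\sum_ia_i=1\}\times\R^{k\nu}$. We aim for the estimate
\begin{equation}\label{eq:goal}
\Pi_\ba(B_\eps)\lesssim\eps^D\,\Omega_{\ba,\beta}(\eps),\qquad\text{where}\quad
\Omega_{\ba,\beta}(\eps)=\sum_{\substack{H\subseteq[k]\\|H|=r}}\ \prod_{i\notin H}\omega_{\alpha_i,\beta}(\eps).
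\end{equation}

\begin{prop}\label{prop:criterion}
Suppose that $q\notin\cM_{r-1}$, that \eqref{eq:goal} holds for all $\ba$, and that $\alpha<\beta$. Then $2\ell_k(q)=D+\alpha(k-r)$ and $m_k(q)=1$. Moreover, let $S(w)$ be the sum of the $k-r$ smallest weights. Whenever $K_n\to\infty$, the posterior probability of $\{S>K_n/\sqrt n\}$ tends to $0$ in probability.
\end{prop}

\begin{proof}
The first claim follows from \eqref{eq:omega} and Lemmas~\ref{lem:evidence} and~\ref{lem:upper}. For the second, let $k>r$ and $0<\eta<\beta-\alpha$. Raising $r+1$ of the Dirichlet parameters from $\alpha$ to $\alpha+\eta$ raises the exponent in \eqref{eq:goal} by $\eta$. By Lemma~\ref{lem:evidence}, the posterior mean of $\prod_{i\in I}a_i^\eta$ is thus $O_{prob}(n^{-\eta/2})$ whenever $|I|=r+1$.

By compactness, the $r$ largest weights are bounded below on some $B_{\eps_0}$. There $S^\eta\lesssim\sum_{|I|=r+1}\prod_{i\in I}a_i^\eta$. The complement of $B_{\eps_0}$ has vanishing posterior mass, since Lemma~\ref{lem:evidence}(2) applies to the restriction of $\Pi$ to it with every $\ell$. Markov's inequality concludes the proof.
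\end{proof}

\subsection{Tubes around secant varieties}\label{sub:secants}
Let $\phi$ be a non-constant subvector of $\tau$ that includes the first coordinate $1$, and let $\delta\ge1$ bound its degree in each single variable. For $a\in\R^s$ and $\theta_i\in\R^\nu$, put
\[
\Phi_s(a,\theta)=\sum_{i=1}^sa_i\phi(\theta_i).
\]
The Zariski closure $Y_s$ of the image of $\Phi_s$ is an irreducible cone, the $s$-th \emph{secant variety}. We set $Y_0=\{0\}$ and $\kappa=\dim Y_1\ge2$.

Let $\mathcal T(\theta)$ be the span of $\phi(\theta)$ and its first partial derivatives; generically it has dimension $\kappa$. When no weight vanishes, the differential of $\Phi_s$ has image $\sum_i\mathcal T(\theta_i)$. We call $\phi$ \emph{$k$-nondefective} if $\dim Y_k=k\kappa$, that is, if the sum $\mathcal T(\theta_1)+\dots+\mathcal T(\theta_k)$ is generically direct. Then $\dim Y_s=s\kappa$ for all $s\le k$. In this subsection we assume that $\phi$ is $k$-nondefective, and we fix a cube $Q\subset\R^\nu$ and an exponent
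\begin{equation}\label{eq:beta}
0<\beta<\frac{\kappa}{\kappa\delta-1}.
\end{equation}

Split the coordinates as $\theta=(x,y)$, with $x\in\R^{\kappa-1}$, so that $\phi$ and $\partial_x\phi$ generically form a basis of $\mathcal T(\theta)$. The list $y$ may be empty. For $s\le k$, the matrix with the $s\kappa$ columns $\phi(\theta_i),\partial_x\phi(\theta_i)$, $i\in[s]$, has a non-zero maximal minor. Fix one and call it $J$.

\begin{lemma}\label{lem:degree}
The polynomial $J$ has degree at most $\kappa\delta-2$ in each $x$-variable and at most $\kappa\delta-1$ in each $y$-variable.
\end{lemma}

\begin{proof}
A coordinate $z$ of $\theta_i$ occurs in only $\kappa$ columns, with degree at most $\delta$ in each. If $z$ is an $x$-variable, then $\partial_z\phi$ is a column, and we may replace the column $\phi$ by $\phi-z\,\partial_z\phi/\delta$. These two columns have degree at most $\delta-1$ in $z$.

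If $z$ is a $y$-variable, let $\phi_\infty$ be the coefficient of $z^\delta$ in $\phi$. The vectors $a\phi_\infty=\lim_{z\to\infty}az^{-\delta}\phi$ lie in $Y_1$ and have first coordinate $0$. They therefore lie in a proper subvariety of $Y_1$, of dimension less than $\kappa$. So the $\kappa$ vectors $\phi_\infty,\partial_x\phi_\infty$ are linearly dependent, and the coefficient of $z^{\kappa\delta}$ in $J$ vanishes.
\end{proof}

\begin{lemma}\label{lem:box}
Let $r\le s\le k$ and $b\in(0,2]^s$. Let $(a,\theta)$ be uniformly distributed on $\{b_i/2<|a_i|\le b_i\text{ for all }i\}\times Q^s$. Then, uniformly in $b$,
\[
\PP\big(\dist(\Phi_s(a,\theta),Y_r)\le\eps\big)\lesssim\Big(\frac{\eps^{s-r}}{b_1\cdots b_s}\Big)^\beta .
\]
\end{lemma}

\begin{proof}
Call the event $E$ and put $\zeta=\eps^{s-r}/(b_1\cdots b_s)$. Let $\pr$ be the projection onto the $s\kappa$ coordinates that index the rows of $J$. Fix all $y$-variables. Then $(a,x)\mapsto\pr\Phi_s$ is a polynomial map from $\R^{s\kappa}$ to itself, with Jacobian determinant $\pm J\prod_ia_i^{\kappa-1}$. By B\'ezout's theorem, the number of non-degenerate preimages of a point is bounded independently of $y$.

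The image of $E$ lies in a fixed ball and within $\eps$ of $\pr(Y_r)$, whose Zariski closure has dimension at most $r\kappa$. Change of variables and Fact~\ref{fact:tube} give
\[
\int_E|J|\prod_i|a_i|^{\kappa-1}\,da\,dx\lesssim\eps^{(s-r)\kappa}.
\]
Dividing by $\prod_ib_i^\kappa$, we obtain $\E[\,|J|1_E\mid y\,]\lesssim\zeta^\kappa$.

Let $\gamma=\beta/\kappa$. By \eqref{eq:beta} we have $\gamma(\kappa\delta-1)<1$. Hence $\gamma<1$ and $\frac{\gamma}{1-\gamma}(\kappa\delta-2)<1$. Let $J_0(y)$ be a non-zero coefficient of $J$, viewed as a polynomial in the $x$-variables. H\"older's inequality, Lemma~\ref{lem:degree} and Fact~\ref{fact:moments} yield
\[
\PP(E\mid y)\le\E[\,|J|1_E\mid y\,]^\gamma\;\E[\,|J|^{-\gamma/(1-\gamma)}\mid y\,]^{1-\gamma}\lesssim\zeta^\beta\,|J_0(y)|^{-\gamma}.
\]
By the same lemma and fact, $|J_0|^{-\gamma}$ is integrable in $y$.
\end{proof}

Summing this estimate over all boxes would introduce logarithmic factors. We avoid them by first discarding the components of weight at most $\eps$.

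\begin{lemma}\label{lem:tube}
Let $c>0$. Let $U$ be the set of $(a,\theta)\in[-2,2]^k\times Q^k$ such that $\sum_ia_i=1$ and $|a_i|\ge c$ for at least $r$ indices. Then, for every $\ba$,
\[
\Pi_\ba\{w\in U:\dist(\Phi_k(w),Y_r)\le\eps\}\lesssim\Omega_{\ba,\beta}(\eps).
\]
\end{lemma}

\begin{proof}
Since $Y_r$ is a cone, multiplying $a$ by a scalar in $[1/2,1]$ preserves the distance condition. We may therefore drop the constraint $\sum_ia_i=1$, replace $c$ by $c/2$, and use the measure $\prod_i|a_i|^{\alpha_i-1}\,da\,d\theta$ with $a\in\R^k$. We may also fix a set $H$ of $r$ indices with $|a_i|\ge c/2$.

Decompose the weights into boxes $b_i/2<|a_i|\le b_i$ with $b_i\in\{2,1,\frac12,\dots\}$. For a given box, let $I=\{i:b_i>\eps\}\supseteq H$. Deleting the components outside $I$ changes $\Phi_k$ by $O(\eps)$. By Lemma~\ref{lem:box} with $s=|I|$, the box contributes at most a constant times
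\[
\prod_{i=1}^kb_i^{\alpha_i}\Big(\frac{\eps^{|I|-r}}{\prod_{i\in I}b_i}\Big)^\beta\asymp\prod_{i\notin H}b_i^{\alpha_i}\min\{1,\eps/b_i\}^\beta .
\]
For $i\in H$ there are boundedly many values of $b_i$. For $i\notin H$ the sum over $b_i$ is comparable to $\omega_{\alpha_i,\beta}(\eps)$.
\end{proof}

\subsection{The general formula for the learning coefficient}

\begin{theorem}\label{thm:general}
Assume {\rm(A1)} and {\rm(A2)}. Suppose that $\tau$ has a $k$-nondefective subvector $\phi$ as in Section~\ref{sub:secants}, of degree at most $\delta$ in each variable. Let $1\le r\le k$ and $0<\alpha<\kappa/(\kappa\delta-1)$, a range that includes all $\alpha\le1/\delta$. Then
\[
\ell_{kr}=\frac{\dim\cM_r+\alpha(k-r)}{2}\quad\text{and}\quad m_{kr}=1 .
\]
At generic $q\in\cM_r$, the posterior empties the surplus components at rate $n^{-1/2}$, in the sense of Proposition~\ref{prop:criterion}.
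\end{theorem}

\begin{proof}
Let $Z$ be the Zariski closure of $\tau_r(W_r)$; it is irreducible of dimension $D_r$. Let $Z'$ be given by Lemma~\ref{lem:slice} for $g=\tau_k$ and $h_i=a_i$ on the affine space $\{\sum_ia_i=1\}\times\R^{k\nu}$. We require that $\tau_r$ have rank $D_r$ at $w^*$, that $\tau^*\notin Z'$, and that $\Phi_r(w^*)\notin Y_{r-1}$. Each condition excludes a proper algebraic subset of $W_r$. For the last one, this is because $Y_{r-1}$ is a cone of smaller dimension than $Y_r$.

By the last condition, every point of the compact set $W_k\cap\tau_k^{-1}(\tau^*)$ has at least $r$ non-zero weights. In particular, $q\notin\cM_{r-1}$. For small $c$ and large $Q$, this compact set lies in the interior of the set $U$ of Lemma~\ref{lem:tube}. The coordinate projection that takes $\tau$ to $\phi$ maps $Z$ into $Y_r$, so
\[
\dist(\Phi_k(w),Y_r)\le\dist(\tau_k(w),Z).
\]
Lemmas~\ref{lem:slice} and~\ref{lem:tube} now give \eqref{eq:goal} with $D=D_r$, for every $\beta$ satisfying \eqref{eq:beta}. Choose $\beta>\alpha$ and apply Proposition~\ref{prop:criterion}.
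\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Take $\phi=\tau$. Each cell probability of a Bayesian network is a sum of products that contain one entry from each conditional probability table, so $\delta=1$. Moreover, $\dim Y_s=\dim\cM_s+1$ for all $s$. The hypothesis thus says that $\phi$ is $k$-nondefective with $\kappa=d+1$, and it implies $\dim\cM_r=r(d+1)-1$.

(b) Gaussian mixtures are identifiable up to labels, so again $\dim\cM_r=r(d+1)-1$. Let $\phi$ consist of the moments of the squarefree monomials. These are the coefficients of
\[
\phi=\exp\Big(\sum_j\mu_jt_j+\sum_{j<l}\Sigma_{jl}t_jt_l\Big)\quad\text{in}\quad\mathcal R=\R[t_1,\dots,t_p]/\langle t_1^2,\dots,t_p^2\rangle .
\]
Each of $\mu_j$, $\Sigma_{jl}$, and each entry in row $j$ of $\Lambda$, occurs in the exponent only linearly and together with $t_j$. Hence $\delta=1$ in both models.

For nondefectivity we use the familiar connection between codes and secant varieties, see \cite{Dra08}. Let $\mathcal R_{\le2}$ be the span of the monomials of degree at most $2$. Then $\mathcal T(\theta)\subseteq\phi(\theta)\mathcal R_{\le2}$. Since $\phi(\theta)$ is a unit, directness of the sum $\sum_i\phi(\theta_i)\mathcal R_{\le2}$ is a Zariski open condition, and it suffices to verify it at one point of $\R^{k\nu}$.

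Take diagonal covariance matrices, and take the means to be $k$ words of a binary code of distance at least $5$. The elements $\prod_j(1+c_jt_j)$ with $c\in\{0,1\}^p$ form a basis of $\mathcal R$. The space $\phi(\theta_i)\mathcal R_{\le2}$ is spanned by those for which $c$ is within Hamming distance $2$ of the $i$-th word. These Hamming balls are disjoint, so the sum is direct. Theorem~\ref{thm:general} now applies in both cases.
\end{proof}

\section{Singularities of distinguished mixture models}\label{sec:special}

We now prove Theorem~\ref{thm:explicit}. In this section $\nu=d$ and $D=\dim W_r=r(d+1)-1$.

\subsection{Clusters of components}\label{sub:clusters}
For each $w\in B_\eps$ we will find a partition of $[k]$ into \emph{clusters} $C_1,\dots,C_r$ with
\begin{equation}\label{eq:weights}
\sum_{i\in C_s}a_i=a_s^*+O(\eps),
\end{equation}
together with further constraints on each cluster. In particular, $q\notin\cM_{r-1}$. Let $i_s\in C_s$ have the largest weight, so that $a_{i_s}\asymp1$. We will show that, for a fixed partition and fixed weights, the constraints confine $(\theta_i)_{i\in C_s}$ to a set of volume
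\begin{equation}\label{eq:cluster}
O\Big(\eps^d\prod_{i\in C_s\setminus\{i_s\}}\min\{1,\eps/a_i\}^\beta\Big).
\end{equation}

These two statements imply \eqref{eq:goal}. Indeed, there are finitely many choices for the partition and the $i_s$. Given the other weights, \eqref{eq:weights} confines $a_{i_1},\dots,a_{i_{r-1}}$ to intervals of length $O(\eps)$, and $a_{i_r}$ is then determined. Integrating over the other weights gives the factors $\omega_{\alpha_i,\beta}(\eps)$.

By Lemmas~\ref{lem:evidence} and~\ref{lem:upper}, parts (a) and (b) of Theorem~\ref{thm:explicit} thus follow from \eqref{eq:weights} and \eqref{eq:cluster} with $\beta=d/2$. For part (c), any $\beta>1$ suffices. Proposition~\ref{prop:criterion} then gives the statement on emptying.

To obtain $\beta=d/2$ we use the following coordinates. Let $I=\{i\in C_s:a_i>\eps\}$ and $|I|=h+1$, so that $h\le k-r$. Components of $C_s$ outside $I$ will contribute $O(\eps)$ to all constraints, and their parameters are left free. Let $e\in\R^I$ be the unit vector proportional to $(\sqrt{a_i})_{i\in I}$. Given $b_i\in\R^d$ for $i\in I$, write
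\begin{equation}\label{eq:coords}
(\sqrt{a_i}\,b_i)_{i\in I}=e\otimes\xi+\sqrt\eps\,\lambda,\qquad\xi\in\R^d,\quad\lambda\in e^\perp\otimes\R^d\cong\R^{h\times d}.
\end{equation}
Then $\prod_{i\in I}db_i\asymp\prod_{i\in I\setminus\{i_s\}}(\eps/a_i)^{d/2}\,d\xi\,d\lambda$. It is therefore enough to confine $\lambda$ to a fixed set of finite volume and, given $\lambda$, to confine $\xi$ to a set of volume $O(\eps^d)$.

\subsection{Latent class models}
The set that occurs here belongs to factor analysis at a diagonal covariance matrix. The next lemma is \cite[Lemma 4.3]{DGK25} in terms of volumes; we include a short proof.

\begin{lemma}\label{lem:factor}
If $N\ge h+2$ and $K>0$, then the set of $(\lambda_1,\dots,\lambda_N)\in(\R^h)^N$ with $|\lambda_u\cdot\lambda_v|\le K$ for all $u\ne v$ has finite volume.
\end{lemma}

\begin{proof}
We use induction on $h$, the case $h=0$ being trivial. By symmetry, suppose that $\lambda_N$ is the longest vector, of length $R$. The part with $R\le1$ is bounded. If $R>1$, the other vectors have components at most $K/R$ along $\lambda_N$, and their projections to $\lambda_N^\perp$ have inner products bounded by $K+K^2$. By induction, this part has volume $O(\int_1^\infty R^{h-1}R^{-(N-1)}\,dR)$, which is finite.
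\end{proof}

The coordinates of $\theta$ form $p$ blocks, one for each observed variable. Call a polynomial \emph{admissible} if it is affine in each block. Admissible polynomials are linear combinations of cell probabilities. Hence each fixed admissible $P$ satisfies
\begin{equation}\label{eq:admissible}
\sum_{i=1}^ka_iP(\theta_i)=\sum_{s=1}^ra_s^*P(\theta_s^*)+O(\eps)\qquad\text{for }w\in B_\eps .
\end{equation}

\begin{lemma}\label{lem:lc}
Suppose that at least $r(k+2)$ variables are separating. Every $w\in B_\eps$ admits a partition satisfying \eqref{eq:weights} such that, with $b_i=\theta_i-\theta_s^*$ for $i\in C_s$,
\[
\sum_{i\in C_s}a_ib_i=O(\eps)\quad\text{and}\quad\sum_{i\in C_s}a_ib_{iu}b_{iv}=O(\eps)
\]
for all coordinates $u,v$ from different blocks.
\end{lemma}

\begin{proof}
For each separating variable $j$, choose a linear form $z_j$ in its block whose values $z_{1j},\dots,z_{rj}$ at the true classes differ pairwise by at least $2$. For a tuple $\mathbf j=(j_1,\dots,j_r)$ of distinct separating variables, let
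\[
P_{\mathbf j}=\prod_{s=1}^r(z_{j_s}-z_{sj_s}).
\]
This polynomial is admissible and vanishes at every true class.

Consider the bilinear form $\langle P,P'\rangle=\sum_ia_iP(\theta_i)P'(\theta_i)$, which has rank at most $k$. By \eqref{eq:admissible}, there is a constant $K$ with $|\langle P_{\mathbf j},1\rangle|\le K\eps$, and with $|\langle P_{\mathbf j},P_{\mathbf j'}\rangle|\le K\eps$ for disjoint tuples. Call $\mathbf j$ \emph{bad} if $\langle P_{\mathbf j},P_{\mathbf j}\rangle>kK\eps$. There cannot be $k$ disjoint bad tuples: together with $1$, their polynomials would have a strictly diagonally dominant Gram matrix of size $k+1$. Removing a maximal disjoint family of bad tuples leaves a set $G$ of at least $3r$ separating variables that contains no bad tuple.

Put $\rho(\theta)=\min_s\max_{j\in G}|z_j(\theta)-z_{sj}|$. We claim that $\rho\lesssim\max_{\mathbf j\subseteq G}|P_{\mathbf j}|$ on $\Theta$. Any two of the sets $G_s=\{j\in G:|z_j(\theta)-z_{sj}|\ge1\}$ cover $G$. If all $G_s$ are non-empty, Hall's theorem gives distinct $j_s\in G_s$, and then $|P_{\mathbf j}|\ge1\gtrsim\rho$. If some $G_s$ is empty, then $G_t=G$ for $t\ne s$. Choosing $j_s$ to maximize $|z_j(\theta)-z_{sj}|$ then gives $|P_{\mathbf j}|\ge\rho$. This proves the claim, and consequently
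\begin{equation}\label{eq:rho}
\sum_{i=1}^ka_i\rho(\theta_i)^2\lesssim\eps .
\end{equation}
Assign each $i$ to a cluster $C_s$ such that $s$ attains the minimum in $\rho(\theta_i)$.

Fix $s$ and coordinates $u,v$ from different blocks. After these two blocks are removed, $G$ still contains three disjoint tuples $(j_t)_{t\ne s}$ of length $r-1$. Let $g_1,g_2,g_3$ be the corresponding products $\prod_{t\ne s}(z_{j_t}-z_{tj_t})/(z_{sj_t}-z_{tj_t})$. Each is $1$ at $\theta_s^*$ and $0$ at the other true classes. The admissible polynomial
\[
g=g_1g_2+g_1g_3+g_2g_3-2g_1g_2g_3
\]
has the same values, and its gradient vanishes at every true class. It depends only on $(z_j)_{j\in G}$, so $g(\theta_i)=1_{\{i\in C_s\}}+O(\rho(\theta_i)^2)$. Now apply \eqref{eq:admissible} to $g$, to $g\cdot(\theta_u-\theta_{su}^*)$, and to $g\cdot(\theta_u-\theta_{su}^*)(\theta_v-\theta_{sv}^*)$. In view of \eqref{eq:rho}, this gives the three assertions.
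\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(a)]
In the coordinates \eqref{eq:coords}, Lemma~\ref{lem:lc} gives $\xi=O(\eps)$. It also gives $\lambda_u\cdot\lambda_v=O(1)$ for columns of $\lambda$ from different blocks. List the $d$ columns block by block, and distribute them cyclically among $\max_jd_j$ groups. Each group receives at least $k-r+2\ge h+2$ columns, all from different blocks. Lemma~\ref{lem:factor}, applied to each group, confines $\lambda$ to a fixed set of finite volume.
\end{proof}

\subsection{Gaussian mixtures}
Let $M_\theta(t)=\exp(\mu^Tt+t^T\Sigma t/2)$. For distinct parameters, these functions are linearly independent over $\R[t]$, as one sees by comparing their growth along a generic line. For $i\in C_s$, write $M_{\theta_i}/M_{\theta_s^*}=\exp(u_i+V_i)$, with a linear form $u_i$ and a quadratic form $V_i$ in $t$. Put
\[
F_s(t)=\sum_{i\in C_s}a_i\exp(u_i(t)+V_i(t))-a_s^* .
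\]

\begin{lemma}\label{lem:gauss}
Every $w\in B_\eps$ admits a partition such that the Taylor coefficients of $F_1,\dots,F_r$ of degree at most $4$ are $O(\eps)$.
\end{lemma}

\begin{proof}
By compactness, it suffices to work near a point $w^0\in W_k$ with $f_{w^0}=q$. By linear independence, the distinct component parameters of $w^0$ include $\theta_1^*,\dots,\theta_r^*$. Denote the others by $\theta_s^*$ with $s>r$, and set $a_s^*=0$ for these. Let $C_s=\{i:\theta_i^0=\theta_s^*\}$, and define $F_s$ for all $s$. Then $\sum_sF_sM_{\theta_s^*}$ is the difference of the moment generating functions of $f_w$ and $q$.

Localize the polynomial ring in $w$ at $w^0$, and let $\mathfrak m$ be the maximal ideal. Let $\mathcal I$ be the ideal generated by the Taylor coefficients of $\sum_sF_sM_{\theta_s^*}$. Let $\mathcal J\supseteq\mathcal I$ be generated by those of the individual $F_s$. A coefficient of $F_s$ of degree $j$ lies in $\mathfrak m^{\lceil j/2\rceil}$. By the Artin--Rees lemma, it lies in $\mathfrak m\mathcal J$ for large $j$.

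Let $L$ be an $\R$-linear functional on $\mathcal J$ that vanishes on $\mathcal I+\mathfrak m\mathcal J$. Applying it coefficientwise gives polynomials $L(F_s)\in\R[t]$ with $\sum_sL(F_s)M_{\theta_s^*}=0$. So all $L(F_s)$ vanish, and $L=0$. Thus $\mathcal J=\mathcal I+\mathfrak m\mathcal J$, and $\mathcal J=\mathcal I$ by Nakayama's lemma.

By the choice of $T$ in Section~\ref{sub:setup}, the ideal $\mathcal I$ is generated by the entries of $\tau_k(w)-\tau^*$. Hence the coefficients of degree at most $4$ of every $F_s$ are $O(\eps)$ on $B_\eps$ near $w^0$. For $s>r$, the constant term gives $a_i=O(\eps)$ for all $i\in C_s$. Moving these indices to $C_1$ changes the relevant coefficients of $F_1$ by $O(\eps)$.
\end{proof}

The constant terms give \eqref{eq:weights}. Substitute $v_i=V_i+u_i^2/6$. The coefficients of $b_i=(u_i,v_i)$ are coordinates on $\Theta$ with constant Jacobian determinant. The terms of degrees $1$ to $4$ in $\exp(u+V)$ become
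\[
u,\qquad v+\tfrac13u^2,\qquad uv,\qquad\tfrac12v^2+u^2\big(\tfrac13v-\tfrac1{36}u^2\big).
\]
All forms are bounded, since $\Theta$ is compact. With sums over $C_s$, we therefore obtain
\begin{gather}
\sum a_iu_i=O(\eps),\qquad\sum a_i(v_i+\tfrac13u_i^2)=O(\eps),\qquad\sum a_iu_iv_i=O(\eps),\label{eq:cubic}\\
\sum a_iv_i(t)^2\lesssim\eps+\sum a_iu_i(t)^2\qquad\text{for }|t|=1.\label{eq:quartic}
\end{gather}
The following lemma takes the place of Lemma~\ref{lem:factor}.

\begin{lemma}\label{lem:cubic}
Let $p\ge2h$ and $K>0$. Consider pairs $(x,y)$ consisting of a linear map $x$ and a homogeneous quadratic map $y$ from $\R^p$ to $\R^h$. The pairs with
\[
|x(t)\cdot y(t)|\le K\quad\text{and}\quad|y(t)|\le K(1+|x(t)|)\qquad\text{for all }|t|=1
\]
form a set of finite volume.
\end{lemma}

\begin{proof}
Fix $x$, with singular values $\sigma_1\ge\dots\ge\sigma_h$. After orthogonal transformations, we may assume $x_i(t)=\sigma_it_i$. Put $R_j=\max\{1,\sigma_j\}$ for $j\le h$ and $R_j=1$ for $j>h$. For $j\le l$, let $y_{ijl}$ be the coefficient of $t_jt_l$ in $y_i$. Restricting the second condition to coordinate planes gives $y_{ijl}=O(R_j)$.

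For $i\le j\le l$, the coefficient of $t_it_jt_l$ in $x\cdot y$ is $\sigma_iy_{ijl}$ plus a combination of coefficients $y_{i'j'l'}$ with $i'>j'$. Once all coefficients of the latter kind are fixed, $y_{ijl}$ lies in an interval of length $O(1/R_i)$. This follows from the first condition if $\sigma_i\ge1$, and from $y_{ijl}=O(R_j)$ otherwise. The volume available to $y$ is thus at most a constant times
\[
\prod_{i=1}^hR_i^{(h-i)(p-i+1)-\binom{p-i+2}{2}} .
\]
Lebesgue measure in $x$ gives the singular values a density proportional to
\[
\prod_i\sigma_i^{p-h}\prod_{i<j}(\sigma_i^2-\sigma_j^2)\le\prod_iR_i^{p+h-2i}.
\]
With $P=p-i+1$ and $H=h-i$, the total exponent of $R_i$ is $(H-P/2)(P+1)+P-1$. Since $p\ge2h$ implies $H\le P/2-1$, this exponent is at most $-2$. The integral therefore converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(b) and (c)]
(b) Apply \eqref{eq:coords} to $b_i=(u_i,v_i)$. Split $\xi=(\xi_1,\xi_2)$ and $\lambda=(x,y)$ into their linear and quadratic parts. The first relation in \eqref{eq:cubic} gives $\xi_1=O(\eps)$. The second determines $\xi_2$ from $(\xi_1,x)$ up to $O(\eps)$. Since $\xi_2$ is bounded, the third relation and \eqref{eq:quartic} show that $(x,y)$ lies in the set of Lemma~\ref{lem:cubic}. This proves \eqref{eq:cluster} with $\beta=d/2$.

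(c) If $p=1$, then $k=r$ and (b) applies, so let $p\ge2$. Label the elements of $I$ as $0,\dots,h$, with $i_s=0$, and put $U_i=v_i-v_0$. Given $(u_i,U_i)_{i\ge1}$, the first two relations in \eqref{eq:cubic} confine $(u_0,v_0)$ to a set of volume $O(\eps^d)$. The first and third relations show that the cubic form $Y=\sum_{i\ge1}(a_i/\eps)u_iU_i$ is bounded.

The forms $u_i,U_i$ range over a bounded set. So the volume available to them is $O(\E\,e^{-|Y|^2/2})$, where their coefficients are now independent standard normal variables. Let $\zeta$ be an independent standard normal functional on cubic forms. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of the bilinear form $(u,U)\mapsto\zeta(uU)$. For $0<\eta\le1$, Gaussian integration gives
\[
\E\,e^{-|Y|^2/2}=\E\,e^{\sqrt{-1}\,\zeta(Y)}=\E\prod_{i=1}^h\prod_j\Big(1+\frac{a_i^2\sigma_j^2}{\eps^2}\Big)^{-1/2}
\le\E\big[\sigma_1^{-h}\sigma_2^{-h\eta}\big]\prod_{i=1}^h\Big(\frac\eps{a_i}\Big)^{1+\eta}.
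\]
The products $uU$ span all cubic forms, so $\sigma_1\asymp|\zeta|$. As $p\ge2$, some $2\times2$ minor $g(\zeta)$ of the bilinear form is a non-zero quadratic form in $\zeta$, and $\sigma_1\sigma_2\ge|g(\zeta)|$. By polar coordinates and Fact~\ref{fact:moments}, the last expectation is finite if $h(1+\eta)<\binom{p+2}3$ and $2h\eta<1$. Both inequalities hold for all $h\le k-r$ when $\eta$ is small. This proves \eqref{eq:cluster} with $\beta=1+\eta$.
\end{proof}

\subsection{Many surplus classes}
Finally, we show that the transition between emptying and merging need not occur at $\alpha=d/2$. For latent class models, the distances defining $B_\eps$ and $B'_\eps$ are comparable. The learning coefficient therefore always exists, by Section~\ref{sub:volumes} and Lemma~\ref{lem:evidence}.

\begin{prop}\label{prop:many}
Consider the latent class model for $p$ binary variables. For every $\alpha>0$, every interior point $w^*\in W_r$ and every integer $N\ge2$,
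\[
2\ell_k(q)\le r(p+1)-1+\frac{(k-r)p}{N}+\sum_{j=2}^{N-1}\binom pj\Big(1-\frac jN\Big).
\]
\end{prop}

\begin{proof}
Keep the weights and parameters of classes $2,\dots,r$ within $\eps$ of their true values. Let the other $k-r+1$ classes have weights bounded away from zero and parameters $\theta_1^*+b_i$. Then $w\in B'_{O(\eps)}$ as soon as $|\sum_ia_i\prod_{j\in S}b_{ij}|\le\eps$ for all non-empty $S\subseteq[p]$. Requiring $|b_{ij}|\le\eps^{1/N}$ settles the sets with $|S|\ge N$.

Choose the columns $(b_{ij})_i$ for $j=1,\dots,p$ in turn. Each remaining set $S$ with largest element $j$ imposes a bound on a linear form in column $j$. This form has size at most $\eps^{|S|/N}$ on the cube $[-\eps^{1/N},\eps^{1/N}]^{k-r+1}$.

Divide the cube of half this size into $O(\prod_S\eps^{|S|/N-1})$ cells, on each of which all these forms vary by at most $\eps$. Translate the largest cell by the negative of one of its points. The resulting set lies in the original cube, satisfies all the bounds, and has volume $\gtrsim\eps^{(k-r+1)/N}\prod_S\eps^{1-|S|/N}$. Multiplying over $j$, including the factor $\eps^{(r-1)(p+1)}$, and applying Lemma~\ref{lem:evidence}(1) gives the claim.
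\end{proof}

For $N=3$, the surplus classes contribute at most $(k-r)p/3+p(p-1)/6$ to $2\ell_k(q)$. This is less than $(k-r)p/2$ when $k-r\ge p$. For $r=1$ and $\alpha\ge p/2$, the formula of Theorem~\ref{thm:explicit} therefore holds for $k\le p-2$ and fails for $k\ge p+1$.

Now fix $\alpha>2$. Take $r=1$ and $k=\lfloor2^p/(p+1)\rfloor$, so that the model is generically locally identifiable for $p\ge5$. Let $N=\lfloor\gamma p\rfloor$ with $1/\alpha<\gamma<1/2$. The sum in Proposition~\ref{prop:many} is then $o(k)$ as $p\to\infty$, and so $2\ell_k(q)\le(1/\gamma+o(1))k<\alpha(k-1)$ for large $p$. Thus the bound $\alpha\le1$ in Theorem~\ref{thm:main}(a) cannot be replaced by any constant greater than $2$, even for models with many observed variables.

\end{document}
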